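\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\0}{\emptyset}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{C}^\infty}
\newcommand{\idisk}{\mathbb{D}^\infty}
\newcommand{\bd}{\operatorname{Bd}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\vp}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\hK}{\widehat K}
\newcommand{\hU}{\widehat U}
\newcommand{\hR}{\widehat R}
\newcommand{\hS}{\widehat S}
\newcommand{\hC}{\widehat C}

\begin{document}

\title[A fixed point theorem for oriented maps]
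{A fixed point theorem for oriented maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positively oriented branched covering map of the plane is known to have a
fixed point in each invariant non-separating continuum. In negative degree
this was known for homeomorphisms and, apart from one exceptional
configuration described by Blokh and Oversteegen, for degree $-2$. We show
that the exceptional configuration does not occur and that the fixed point
exists in every degree. The theorem holds for all oriented (that is, perfect
and confluent) maps of the plane, and for light open maps which are defined
only near the continuum.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\C$ is the plane and $\Sph=\C\cup\{\infty\}$. The \emph{plane
fixed point problem} \cite{ster35} asks whether each self-map of a
non-separating plane continuum has a fixed point. One line of work assumes that
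the map extends to a well-behaved map of the plane. The answer is positive for
orientation preserving homeomorphisms by Cartwright and Littlewood \cite{cl51},
and for all homeomorphisms by Bell \cite{bell78}; see \cite{kup91,bor15} for
refinements. Bell also announced the case of holomorphic maps (see
\cite{akis99}).

Homeomorphisms and branched covering maps belong to the class of
\emph{oriented} maps, studied in \cite{fmot07,bfmot13}. Such a map is a perfect
monotone map followed by a branched covering map, and it is either
\emph{positively} or \emph{negatively} oriented. Blokh, Fokkink, Mayer,
Oversteegen and Tymchatyn settled the problem for positively oriented maps
\cite[Theorem 7.1.3]{bfmot13}; for related results in degree $2$ see
\cite{gar19}. For a negatively oriented map their theorem yields only a point
of period at most two.

Write $T(Y)$ for the \emph{topological hull} of a continuum $Y$, the complement
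of the unbounded component of $\C\sm Y$. The strongest result known to us on
negatively oriented branched covering maps is due to Blokh and Oversteegen
\cite{bo09}. They proved that if $f$ has degree $-2$, $f(Y)\subset T(Y)$, and
$T(Y)$ contains no fixed point, then there is a minimal invariant continuum
which is indecomposable and \emph{fully} invariant. It has three fixed prime
ends, one \emph{outchannel} and two \emph{inchannels}. Their theorem leaves
open whether such a continuum exists, and it does not cover degrees below $-2$.
We remove both the alternative and the bound on the degree.

\setcounter{section}{6}\setcounter{theorem}{1}

\begin{theorem}
Let $f:\C\to\C$ be an oriented map, for instance a branched covering map of any
degree. If $Y$ is a continuum with $f(Y)\subset T(Y)$, then $f$ has a fixed
point in $T(Y)$.
\end{theorem}

\begin{corollary}
Let $K\subset\C$ be a non-separating continuum, and let $f$ be a light open map
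of an open neighborhood of $K$ into $\C$. If $f(K)\subset K$, then $f$ has a
fixed point in $K$.
\end{corollary}

\setcounter{section}{1}\setcounter{theorem}{0}

The proof goes as follows. Assume that there is no fixed point, and pass to a
minimal invariant non-separating continuum $K$ with boundary $X$. Bell's index
computation \cite{bell67,bfmot13} (see also \cite{siek68,ilia70}) provides an
outchannel, which we place at the angle $0$. Down this channel runs a curve
$\rho$ which accumulates on all of $X$ and which $f$ shifts outwards. Hence
$\rho$ reaches a small disk \emph{before} it reaches the preimage of that disk.
Such a curve, and this way of using it, are taken from
\cite[Sections 4 and 5]{bo09}.

The new ingredient is a second object with the opposite property. At another
angle $\om$ we construct a connected chain of continua $A,f(A),f^2(A),\dots$
which misses $\rho$ and also accumulates on all of $X$. It reaches a small disk
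only \emph{after} it has reached the preimage. We center the disk at a suitable
accessible point. Then the disk and two of its successive pullbacks are tied to
infinity by external rays, and $\rho$ and the chain visit these three sets in
opposite orders. This is incompatible with the circular order of the rays
(Section~\ref{final}).

If $K$ is fully invariant, then $\om$ is an inchannel. In general $\om$ may be
hidden under $f^{-1}(K)\sm K$. This set is studied in Section~\ref{pullrays},
and the curve and the chain are built in Section~\ref{create}. We use only
classical facts from plane topology and function theory. In particular, the
fixed point theorems quoted above are not assumed.

\section{Main notions}\label{notions}

Maps are continuous, and a continuum may be a point. A set $Z$ is
\emph{invariant} if $f(Z)\subset Z$, and \emph{free} if
$f(\ol Z)\cap\ol Z=\0$. The components of $f^{-1}(Z)$ are the \emph{pullbacks}
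of $Z$. A map is \emph{perfect} if compact sets have compact preimages. It is
\emph{monotone} if points have connected preimages, and \emph{light} if they
have totally disconnected preimages. A \emph{branched covering map} of the
plane is a perfect map which, up to homeomorphic changes of coordinates, is
locally of the form $z\mapsto z^k$, $k\ge1$. It has finitely many critical
points and may have either orientation.

\begin{definition}
A map $f:\C\to\C$ is \emph{oriented} if $f=g\circ m$, where $m$ is a perfect
monotone map of $\C$ onto $\C$ and $g$ is a branched covering map.
\end{definition}

By \cite{bfmot13} these are exactly the perfect confluent surjections of the
plane, and exactly the perfect surjections with $f(T(S))\subset T(f(S))$ for
all simple closed curves $S$. We only need the factorization.

\begin{lemma}\label{basic}
Let $f$ be oriented and let $Z$ be a continuum. The following claims hold for
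$f$, and also for $f^2$.
\begin{enumerate}
\item $f(T(Z))\subset T(f(Z))$.
\item There are finitely many pullbacks of $Z$, and each maps onto $Z$. They
are non-separating if $Z$ is.
\item If $V$ is a small connected open neighborhood of $Z$, then each pullback
of $V$ maps onto $V$ and contains exactly one pullback of $Z$. It shrinks to
this pullback as $V$ shrinks to $Z$.
\item If $Z$ meets the closure of a set $H$, then each pullback of $Z$ meets
the closure of $f^{-1}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V$ is a continuum or a connected open set, then $g^{-1}(V)$ has finitely
many components, and each maps onto $V$ \cite{whyb42}. Connected sets have
connected preimages under $m$, so the same holds for $f$ and $f^2$. Take for
$V$ the unbounded complementary domain of $f(Z)$, or of $Z$. All its pullbacks
are unbounded, and (1) and (2) follow. Claim (3) holds because $f$ is perfect,
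and it implies (4).
\end{proof}

We use four classical facts about the sphere; see \cite{kur68} for the first
three and \cite{moo25} for the last.

\begin{enumerate}
\item[(T1)] If two closed sets have connected or empty intersection, and
neither separates two given points, then their union does not separate them.
\item[(T2)] If two continua have disconnected intersection, then their union
separates the sphere.
\item[(T3)] If $O$ is a connected open set, then the boundary of each component
of $\Sph\sm O$ is a connected subset of $\bd O$.
\item[(T4)] Collapsing finitely many disjoint non-separating proper subcontinua
to points yields a sphere.
\end{enumerate}

Next we fix the language of prime ends, for which we refer to \cite{pom92}. Let
$K$ be a non-degenerate non-separating continuum, $X=\bd K$ and $U=\C\sm K$.
Let $\idisk=\{|z|>1\}\cup\{\infty\}$, and let $\vp:\idisk\to U\cup\{\infty\}$
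be a conformal isomorphism fixing $\infty$. For an \emph{angle} $\al\in\R/\Z$
we have the \emph{external ray} $R_\al=\{\vp(re^{2\pi i\al}):r>1\}$ and its
\emph{principal set} $\Pi(\al)=\ol{R_\al}\sm R_\al$, a subcontinuum of $X$. The
angle is \emph{accessible} if $\Pi(\al)$ is a point, denoted by $b(\al)$. A set
$H$ \emph{accumulates on the angle} $\al$ if $e^{2\pi i\al}$ lies in the
closure of $\vp^{-1}(H\cap U)$. A \emph{neighborhood of the angle} $\al$ is a
set $\vp(O\cap\idisk)$, where $O$ is a neighborhood of $e^{2\pi i\al}$.

A \emph{crosscut} $C\subset U$ is the $\vp$-image of an open arc which joins
two distinct points of the unit circle and along which $\vp$ has a limit at
both ends. By Lindel\"of's theorem each of the two \emph{end angles} $\ga$ is
accessible, and the limit is $b(\ga)$. The \emph{shadow} of $C$ is the bounded
component of $U\sm C$. The open arc of angles adjacent to the shadow is the
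\emph{base} of $C$.

Let $C_n(\al)$ be the $\vp$-image of the arc
$\{|z|>1,\ |z-e^{2\pi i\al}|=r_n\}$, where $2^{-n-1}<r_n<2^{-n}$. By the
length--area inequality there are $\varepsilon_n\to0$, independent of $\al$,
such that $C_n(\al)$ has length at most $\varepsilon_n$ for a set of radii
$r_n$ of positive measure. We always use such radii, and call the crosscuts
$C_n(\al)$ \emph{standard}. Their end angles can be chosen outside any given
countable set. Denote the shadow of $C_n(\al)$ by $S_n(\al)$. Let $N_n(\al)$ be
the union of $C_{n-1}(\al)$, $C_n(\al)$, $C_{n+1}(\al)$ and the subarc of
$R_\al$ which joins them.

\begin{enumerate}
\item[(P1)] The diameter of $N_n(\al)$ tends to zero uniformly in $\al$ (by the
Koebe distortion theorem). Hence $\Pi(\al)$ is the set of limit points of the
sequence $C_n(\al)$.
\item[(P2)] A connected set $H\subset U$ which accumulates on $\al$ meets
$C_n(\al)$ for all large $n$. Hence $\Pi(\al)\subset\ol H$.
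\item[(P3)] Almost every angle is accessible, and the angles with a given
landing point form a set of measure zero (Fatou, F.~and M.~Riesz).
\end{enumerate}

\section{Basic preliminaries}\label{prelim}

Until the end of the proof of Theorem~\ref{main} we work under the following
assumption.

\smallskip
\noindent\textbf{Main Assumption.} \emph{The map $f=g\circ m$ is oriented, $Y$
is a continuum with $f(Y)\subset T(Y)$, and $T(Y)$ contains no fixed point.}
\smallskip

By Lemma~\ref{basic}(1) the hull $T(Y)$ is invariant. By Zorn's lemma it
contains a minimal invariant non-separating continuum $K$, which cannot be a
point. We use the notation of Section~\ref{notions} for this $K$. If
$Z\subset K$ is an invariant continuum, then $T(Z)$ is invariant, so $T(Z)=K$.
Also, $f(K)\subset T(f(X))\subset K$, so $T(f(X))$ is invariant and equals $K$.
Taking boundaries, we obtain the first of our standing assumptions.

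\begin{enumerate}
\item[(A1)] Every invariant subcontinuum of $K$ contains $X$, and
$X\subset f(X)$.
\end{enumerate}

We now simplify $f$ without changing it on $K$. Let $K'$ be the component of
$g^{-1}(K)$ containing $m(K)$. Choose a Jordan domain $D\supset K$ so small that
$\ol D\sm K$ contains no critical value of $g$, and the component
$D'\supset K'$ of $g^{-1}(D)$ contains no other component of $g^{-1}(K)$. Then
$D'$ is a Jordan domain whose boundary covers $\bd D$. Redefine $g$ outside $D'$
as an unbranched covering of $\C\sm D$.

Next, $m$ is a perfect map of the surface $m^{-1}(\C\sm K')$ onto the surface
$\C\sm K'$, and its point preimages are non-separating plane continua, hence
cellular. By the theorem of Youngs and Siebenmann \cite{you48,sieb72}, a perfect
surjection between surfaces with cellular point preimages can be approximated
by a homeomorphism within any positive continuous error function. Replace $m$
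on $m^{-1}(\C\sm K')$ by such a homeomorphism, with error less than
$\min\{1,\operatorname{dist}(m(z),K')\}$. The new $m$ is again a perfect
monotone map of $\C$ onto $\C$. (For branched covering maps this second step is
not needed.) Thus we may assume the following.

\begin{enumerate}
\item[(A2)] The set $\hK=f^{-1}(K)\supset K$ is a non-separating continuum, and
$f$ maps $\hU=\C\sm\hK\subset U$ onto $U$ as a covering with $d\ge1$ sheets.
\end{enumerate}

The next lemma is the form which Bell's theory of variation and outchannels
\cite{bell67,bfmot13} takes under (A2). We include the proof.

\begin{lemma}\label{out}
The covering $f:\hU\to U$ reverses orientation. After a rotation of the unit
circle the following holds. For every $\al$ and all large $n$, each point of
$C_n(\al)$ has exactly one preimage in $S_n(\al)$ if $\al=0$, and has none if
$\al\ne0$. Moreover, $\Pi(0)=X$.
\end{lemma}

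\begin{proof}
Let $h$ be a continuous branch of $\arg(f(z)-z)$ on a Jordan domain
$D\supset K$ without fixed points. In this proof angles are real numbers. For
$r>1$, $\al\in\R$ and $u\in K$, choose a branch $\Theta(r,\al,u)$ of
$\arg(u-\vp(re^{2\pi i\al}))$ which is continuous in all variables. It exists
because it exists for $\al=0$ and one large $r$. It grows by $2\pi$ when $\al$
grows by $1$. If $\al$ is accessible and $u\ne b(\al)$, let $\theta_\al(u)$ be
its limit as $r\to1$. The limit along a crosscut ending at $\al$ is the same,
since the small arcs $C_n(\al)$ join that crosscut to $R_\al$. The integer
\[
\nu(\al)=\frac1{2\pi}\bigl[h(b(\al))-\theta_\al(f(b(\al)))\bigr]
\]
satisfies $\nu(\al+1)=\nu(\al)-1$.

Let $C\subset D$ be a free crosscut with base $(\al,\be)$, directed from
$a=b(\al)$ to $a'=b(\be)$. For $w\in\ol C$, let $\delta(w)$ be the increment of
$\arg(f(y)-w)$ as $y$ runs through $C$. The function $\arg(f(y)-x)$ has a
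continuous branch on the square which parametrizes $\ol C\times\ol C$. Comparing
the diagonal with two sides of this square, we get
\[
h(a')-h(a)=\theta_\be(f(a))-\theta_\al(f(a))+\delta(a').
\]
Hence $2\pi(\nu(\be)-\nu(\al))$ is the limit of
\[
\delta(w)+\Theta(r,\ga,f(a))-\Theta(r,\ga,f(a'))
\]
as $w=\vp(re^{2\pi i\ga})$ tends to $a'$ along $C$. This expression is
continuous in $w\in C$. Fix $w$, and close $C$ up to a loop by a path from $a'$
to $a$ which runs very close to $K$. The expression is then $2\pi$ times the
winding number of the image of the loop about $w$. The loop itself winds once
about those preimages of $w$ which lie in the shadow of $C$, and zero times
about the others. Therefore, for every $w\in C$,
\begin{equation}\label{var}
\nu(\be)-\nu(\al)=\pm\#\{\text{preimages of $w$ in the shadow of $C$}\},
\end{equation}
where the sign is that of the orientation of $f|_{\hU}$.

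Now let $\al<\be$ be any accessible angles. Fix a large $n$, and take a minimal
cover of $[\al,\be]$ by bases of crosscuts $C_n(\ga)$, listed from left to
right. Consecutive crosscuts intersect, the first meets $R_\al$, and the last
meets $R_\be$. Let $\mu_1<\dots<\mu_k\le\be$ be the right ends of all bases but
the last. Any two consecutive distinct terms of $\al,\mu_1,\dots,\mu_k,\be$
bound the base of a crosscut made of pieces of at most two of our crosscuts and
of short tails of $R_\al$ and $R_\be$. For large $n$ all these crosscuts are
free and lie in $D$. By \eqref{var}, $\pm\nu$ is non-decreasing. Since
$\nu(\al+1)=\nu(\al)-1$, the sign is minus, and $\nu$ has exactly one jump per
period, of size one. Rotate so that the jump is at $0$. The count of preimages
now follows from \eqref{var}.

The number of preimages of $w$ in $S_n(0)$ is locally constant on
$U\sm f(\ol{C_n(0)})$. It is $0$ near infinity and $1$ on $C_n(0)$. So $R_0$
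meets $f(C_n(0))$ for all large $n$. By (P1), $\Pi(0)$ is invariant, and by (A1)
it equals $X$.
\end{proof}

\begin{enumerate}
\item[(A3)] The map $\vp$ is normalized as in Lemma~\ref{out}. Non-zero angles
are ordered as points of $(0,1)$.
\end{enumerate}

A \emph{lift} of a ray under $f$ or $f^2$ is a component of its preimage. It is
an open arc in $U$ with one end at infinity, and the \emph{limit set} of its
other end is a continuum. If $Z$ is a continuum with
$\Pi(\al)\subset Z\subset K$, then by Lemma~\ref{basic}(4) every pullback of $Z$
contains the limit set of a lift of $R_\al$.

\begin{corollary}\label{dense}
Under each of $f$ and $f^2$, the ray $R_0$ has a lift which accumulates on the
angle $0$. The closure of such a lift contains $X$.
\end{corollary}

\begin{proof}
If an open arc in $U$ accumulates on $0$, then by (P2) and Lemma~\ref{out} its
preimage meets $S_n(0)$ for all large $n$. So one of its $d$ lifts accumulates
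on $0$. Apply this twice, and then use (P2).
\end{proof}

For a closed set $F$ put $I(F)=\{\al:\Pi(\al)\subset F\}$.

\begin{lemma}\label{interval}
If a continuum $Z\subset K$ does not contain $X$, then $I(Z)$ is an interval in
$(0,1)$, possibly empty or degenerate.
\end{lemma}

\begin{proof}
Clearly $0\notin I(Z)$. Let $\al<\ga<\be$ with $\al,\be\in I(Z)$. The closed
connected set $R_\al\cup Z\cup R_\be$ separates $R_\ga$ from $R_0$, because the
rays alternate near infinity. Its complementary domain $V\supset R_\ga$ misses
$R_0$, and hence misses $X$. Thus $\Pi(\ga)\subset X\cap\bd V\subset Z$.
\end{proof}

If $f$ is not light, the pullbacks of an accessible point need not be points.
We will show that, as a rule, they can be handled like points.

\begin{definition}
A non-separating continuum $F\subset\C$ is a \emph{stem} with \emph{foot} $\al$
if $F\cup K$ is non-separating and $I(F)=\{\al\}$.
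\end{definition}

The foot is never $0$. By (T2), $F\cap K$ is a stem with the same foot. By
Lemma~\ref{interval} and (P3), each point $b(\al)$ is a stem with foot $\al$.

\begin{lemma}\label{stem}
Let $F$ be a stem with foot $\al$.
\begin{enumerate}
\item The set $F^*=\vp^{-1}(F\cap U)\cup\{e^{2\pi i\al}\}$ is a non-separating
continuum.
\item Let $P\subset K$ be a continuum and $\be\in I(P)$. If $P$ misses $b(\ga)$
for some accessible $\ga$ strictly between $\al$ and $\be$, then $P\cap F=\0$.
\item Let $Z,Z'\subset K$ be stems. If their feet differ, they are disjoint. If
their feet agree, then $T(Z\cup Z')$ is a stem.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each component of $F\cap U$ has a limit point in $K$. So it accumulates on
some angle, which is $\al$ by (P2). Suppose that $F$ accumulates on
$\be\ne\al$. Then for each large $n$ one of these components meets $S_n(\be)$,
and hence meets $C_n(\be)$. This gives $\be\in I(F)$, a contradiction. Thus
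$F^*$ is a continuum. It is non-separating since $U\sm F$ is connected.

(2) Otherwise the continuum $P\cup(F\cap K)$ contradicts Lemma~\ref{interval}.

(3) The first claim follows from (2). In the second case $I(T(Z\cup Z'))$ is an
interval which contains no accessible angle other than, possibly, the common
foot.
\end{proof}

\begin{lemma}\label{generic}
Let $k\in\{1,2\}$. Let $F_j\subset f^{-k}(K)$ be a family of non-separating
continua which meet $K$. For each $j$, let $L_j$ be a lift under $f^k$ of a ray
other than $R_0$, with limit set in $F_j$. If the sets $Q_j=F_j\cup L_j$ are
pairwise disjoint, then all but countably many $F_j$ are stems.
\end{lemma}

\begin{proof}
Let $L$ be the lift of $R_0$ under $f^k$ from Corollary~\ref{dense}. Call a
bounded component $W$ of $\C\sm(F_j\cup K)$ a \emph{pocket} of $F_j$. Then
$\bd W\subset X\cup F_j$, and $\ol W$ misses $L$ and all $L_i$.

We claim that $W$ misses $F_i$ for $i\ne j$. Otherwise there is an arc $a$ from
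$F_i$ to $F_j$ whose interior lies in $W\sm F_i$. The arc $L_j$ joins the two
ends of the annulus $\C\sm F_j$, so $Q_j$ does not separate the plane, and
neither does $Q_i$. By (T1), $\C\sm(Q_i\cup Q_j)$ is a simply connected domain.
The arc $a$ cuts it into two domains, both of which meet $W$. One of them, $V$,
misses $L$ and hence misses $X$. As $V$ also misses $F_j$, we get $V\subset W$.
So $V$ is a bounded complementary domain of $F_i\cup a\cup F_j$, which
contradicts (T1).

By the claim, two intersecting pockets of distinct $F_i$, $F_j$ would coincide.
Their boundary would then lie in $X$, which is impossible since $U$ is
connected. So only countably many $F_j$ have pockets. For the others
$F_j\cap K$ is a continuum by (T2).

The component of $Q_j\cap U$ containing $L_j$ has a limit point in $K$. It
accumulates on some angle, which lies in $I(F_j)$ by (P2). Thus the sets
$I(F_j)$ are non-empty and pairwise disjoint. If $F_j$ has no pockets, $I(F_j)$
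is connected by Lemma~\ref{interval}. Only countably many of these sets can be
non-degenerate.
\end{proof}

\section{Pulling back external rays}\label{pullrays}

By Lemma~\ref{out} there is an orientation preserving homeomorphism
$\psi:\idisk\to\hU\cup\{\infty\}$ with $f(\psi(z))=\vp(\bar z^{\,d})$. For
$s\in\R/d\Z$ put
\[
\hR_s=\{\psi(re^{2\pi is/d}):r>1\},\qquad G(s)=-s\bmod1 .
\]
Then $f(\hR_s)=R_{G(s)}$. Using Corollary~\ref{dense} we add one more
normalization.

\begin{enumerate}
\item[(A4)] The lift $\hR_0$ accumulates on the angle $0$. Non-zero values of
$s$ are ordered as points of $(0,d)$.
\end{enumerate}

Given a stem $Z\subset K$ with foot $G(s)$, let $F_s(Z)$ be the pullback of $Z$
which contains the limit set of $\hR_s$. Every pullback of $Z$ has this form.
Let $\La'$ be the set of all $s$ such that $F_s(Z)$ meets $K$ for some $Z$. We
call the following angles \emph{exceptional}.

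\begin{enumerate}
\item[(a)] The feet of stems $Z\subset K$ which contain a critical value of $g$.
\item[(b)] The other angles $G(s)$ for which some $F_s(Z)$ meets $K$ but is not
a stem.
\item[(c)] The angles $G(s)$ such that $s\in\La'$ and some one-sided
neighborhood of $s$ contains only countably many points of $\La'$.
\end{enumerate}

By Lemma~\ref{stem}(3) there are finitely many angles of type (a). A stem in $K$
with any other foot has $d$ distinct pullbacks. So, again by
Lemma~\ref{stem}(3), $F_s(Z)\cap F_{s'}(Z')=\0$ whenever $s\ne s'$ and
$G(s),G(s')$ are not of type (a). Lemma~\ref{generic} now shows that there are
only countably many angles of type (b). The points $s$ in (c) form a countable
set, as they do for every subset of a circle. Hence the exceptional angles are
countable.

Let $\La$ be the set of $s\in\La'$ for which $G(s)$ is not exceptional. Each
point of $\La$ is a limit of $\La$ from both sides. For $s\in\La$ let $\io(s)$
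be the foot of any $F_s(Z)$ which meets $K$. By Lemma~\ref{stem}(3) it does not
depend on $Z$. The map $\io:\La\to(0,1)$ is one-to-one, because disjoint stems
have different feet.

An accessible angle which is not exceptional is \emph{good}. If $G(s)$ is good,
we write $F_s$ for $F_s(\{b(G(s))\})$. Since $X\subset f(X)$, every good angle
belongs to $G(\La)$. From now on all standard crosscuts have good end angles. If
a lift of such a crosscut ends at $s$ in the coordinate $\psi$, then the limit
set of this end lies in $F_s$. Indeed, lifts of the small arcs $C_n(G(s))$ join
this end to $\hR_s$, and Lemma~\ref{basic}(3) applies.

\begin{definition}
Let $s\ne s'$ lie in $\La$, and let $F=F_s(Z)$ and $F'=F_{s'}(Z')$ meet $K$. Let
$L$ be the $\psi$-image of an open arc in $\idisk$ from $s$ to $s'$, possibly
passing through $\infty$. If the limit sets of the two ends of $L$ lie in $F$
and $F'$ respectively, we call $\Phi=F\cup L\cup F'$ a \emph{fence} from $s$ to
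$s'$. The fence is \emph{radial} if $L=\hR_s\cup\{\infty\}\cup\hR_{s'}$.
\end{definition}

Arcs of circles are taken counterclockwise.

\begin{lemma}\label{fence}
A fence from $s$ to $s'$ cuts $U\cup\{\infty\}$ into two domains. One of them,
the \emph{inside}, contains a neighborhood of each angle in $(\io(s),\io(s'))$,
and contains the component of $(\hU\cup\{\infty\})\sm L$ adjacent to $(s,s')$.
The other, the \emph{outside}, has the same properties with $s$ and $s'$
interchanged. Moreover, $\io$ is strictly increasing on $\La\subset(0,d)$.
\end{lemma}

\begin{proof}
By (P2) the ends of $\vp^{-1}(L)$ accumulate only on $F^*$ and $(F')^*$
respectively. Collapse these two continua to points. By Lemma~\ref{stem}(1) and
(T4), $\ol{\idisk}$ becomes a closed disk with the same boundary circle, in
which $L$ becomes an arc from $\io(s)$ to $\io(s')$. It cuts the disk in two,
and the part on its left is adjacent to $(\io(s),\io(s'))$. Likewise, the part
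of $\hU\cup\{\infty\}$ on the left of $L$ is adjacent to $(s,s')$. Since $\vp$
and $\psi$ preserve orientation, the claims about the two domains follow.

If $0<s<s'<d$, then $\hR_0$ lies outside the radial fence from $s$ to $s'$. By
(A4) the arc $(\io(s),\io(s'))$ does not contain $0$. Hence $\io(s)<\io(s')$.
\end{proof}

A \emph{gap} is a complementary arc of $\ol\La$ in $\R/d\Z$, and a \emph{closed
gap} is the closure of a gap. Closed gaps miss $\La$ and miss one another. They
correspond to the parts of $\hK$ which stick out of $K$.

\begin{lemma}\label{gaps}
There are at most $d$ gaps. If $G(s)$ is good and $s$ lies in no closed gap,
then $F_s$ meets $K$, and so $s\in\La$.
\end{lemma}

\begin{proof}
Suppose that $G(s)$ is good and $F_s\cap K=\0$. Since $b(G(s))\in\ol{R_0}$,
Lemma~\ref{basic}(4) gives an integer $t$ such that $\hR_t$ has a limit point in
$F_s$. The connected set $\hR_s\cup F_s\cup\hR_t\subset U$ misses every radial
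fence between points of $\La\sm\{s\}$. By Lemma~\ref{fence}, one of the two open
arcs between $s$ and $t$ misses $\La$. So $s$ lies in a closed gap which
contains an integer. Every gap contains such a point $s$, and both claims
follow.
\end{proof}

\begin{lemma}\label{valence}
Let $(s^-,s^+)$ be a gap. Then $0\notin[s^-,s^+]$ and $0<G(s^-)\le G(s^+)<1$.
Put
\[
J=[G(s^-),G(s^+)],\qquad \Delta=\bigcup_{\ga\in J}R_\ga,\qquad
\Sigma=\bigcup_{t\in(s^-,s^+)}\hR_t .
\]
Let $\al\notin J$ be good, and let $B$ be a sufficiently small open disk
centered at $b(\al)$. For $G(t)=\al$ let $B_t$ be the pullback of $B$ containing
$F_t$. Then the following claims hold.
\begin{enumerate}
\item If $t\in(s^-,s^+)$, then $B_t\cap K=\0$ and $B_t\cap\hU\subset\Sigma$.
\item If $t\notin(s^-,s^+)$, then $B_t\cap\Sigma=\0$.
\item $B\cap\ol\Delta=\0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be the length of the gap, rounded up to an integer. Each angle has at
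most $q$ preimages under $G$ in the gap. The angles with fewer than $q$ form the
closed arc from $G(s^-)$ to $G(s^+)$, which is a point if these two agree. For
the time being let $J$ denote this arc.

(1) Since $t\notin\La$, the set $F_t$ misses $K$, and so does $B_t$ for small
$B$. Suppose that the second claim fails for all $B$. Then there are points
$z_k\in\hR_{t_k}$, with $t_k\notin(s^-,s^+)$, which converge to a point of
$F_t$. Choose $s',s''\in\La$ so that the arc $[s',s'']$ contains our gap and
meets no other closed gap. The connected set $\hR_t\cup F_t\subset U$ lies
inside the radial fence from $s'$ to $s''$. Hence $t_k\in(s',s^-]\cup[s^+,s'')$
for large $k$.

We have $f(z_k)\in N_{n_k}(G(t_k))$ with $n_k\to\infty$, and by (P1) the
closures of these sets eventually lie in $B$. The lift of $N_{n_k}(G(t_k))$
through $z_k$ contains a lifted standard crosscut, whose ends lie close to $t_k$
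and on either side of it. One of the ends, $u_k$, lies in no closed gap. By
Lemma~\ref{gaps}, $F_{u_k}$ meets $K$. But the lift together with $F_{u_k}$ is a
connected subset of $f^{-1}(B)$ containing $z_k$, so it lies in $B_t$ for large
$k$. This contradicts $B_t\cap K=\0$.

(2), (3) A point $w\in B\cap U$ has exactly one preimage in each of the $d$ sets
$B_t$. By (1), the $q$ preimages with $t\in(s^-,s^+)$ lie in $\Sigma$. No point
has more than $q$ preimages in $\Sigma$, and points of $\Delta$ have fewer. This
gives (2) and (3).

Since $R_0$ meets $B$, claim (3) shows that $0\notin J$. Finally, $b(\al)$ has a
preimage $x\in X$. By (1) and (2), $x\notin\ol\Sigma$. As $x$ lies in the
closure of $\hR_0$, it follows that $0\notin[s^-,s^+]$.
\end{proof}

\section{Creating an invariant curve and an invariant chain}\label{create}

The map $f$ sends the angle $\io(s)$ to the angle $G(s)$. We first describe $f$
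near a fixed angle of this correspondence which is not covered by a gap.

\begin{lemma}\label{channel}
Let $s^*$ lie in no closed gap, and put $\ga=G(s^*)$. Suppose that either
$s^*=0$, or else $\ga\ne0$ and $\io(s)<\ga<\io(s')$ for all $s<s^*<s'$ in $\La$.
Write $C_n=C_n(\ga)$ and $S_n=S_n(\ga)$. Let $\hC_n$ and $\hS_n$ be their lifts
at $s^*$, and let $(s_n',s_n'')\ni s^*$ be the arc cut off by $\hC_n$. Then for
all large $n$ the set $\Phi_n=F_{s_n'}\cup\hC_n\cup F_{s_n''}$ is a fence. Its
inside $W_n$ contains a neighborhood of $\ga$, and $W_n\cap\hU=\hS_n$. Moreover:
\begin{enumerate}
\item if $s^*=0$, then $\hS_n\subset S_{n+1}$;
\item if $s^*\ne0$, then $f(S_{n-1})\subset K\cup S_n$, and the closure of the
base of $C_n$ lies in $(\io(s_n'),\io(s_n''))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claims on $\Phi_n$ and $W_n$ follow from Lemmas~\ref{fence} and~\ref{gaps}.
For large $n$ the connected set $N_n=N_n(\ga)$ is free. Since
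$f(\Phi_n)=\ol{C_n}$, the set $N_n$ misses $\Phi_n$. So it lies outside or
inside this fence.

Suppose that $N_n$ lies outside. Then $W_n$ misses $C_{n+1}$ and meets
$S_{n+1}$. Hence $\hS_n\subset W_n\subset S_{n+1}$ and $\hC_n\subset S_n$. By
Lemma~\ref{out}, for large $n$ this can only happen if $\ga=0$.

Suppose that $N_n$ lies inside. The outside of $\Phi_n$ contains $\infty$ and
misses $C_{n-1}$, so it misses $S_{n-1}$. Hence the base of $C_{n-1}$ lies in
$[\io(s_n'),\io(s_n'')]$. Also, the open set $S_{n-1}\cap\hU$ lies in
$\hS_n\cup\hC_n$, and therefore in $\hS_n$. Thus the conclusions of (2) hold. In
particular no point of $C_n$ has a preimage in $S_n$. By Lemma~\ref{out}, for
large $n$ this can only happen if $\ga\ne0$.
\end{proof}

The following curve replaces the invariant ray of \cite[Section 4]{bo09}. We do
not need it to be simple.

\begin{corollary}\label{curve}
For every large $n$ there is a map $\rho:[0,\infty)\to S_n(0)$ such that
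$f(\rho(t+1))=\rho(t)$ for all $t\ge0$, and the closure of the image of $\rho$
contains $X$.
\end{corollary}

\begin{proof}
By Lemma~\ref{valence} we may apply Lemma~\ref{channel} with $s^*=0$. The
inverse $\sigma:S_n\to\hS_n$ of $f$ maps $S_k$ into $S_{k+1}$ for all $k\ge n$.
Let $\rho|_{[0,1]}$ be a path in $S_n$ from a point $z$ to $\sigma(z)$, and put
$\rho(t+1)=\sigma(\rho(t))$. This curve accumulates on the angle $0$, and (P2)
applies.
\end{proof}

We now locate a second fixed angle. By Lemma~\ref{valence}, the set
$\La\subset(0,d)$ accumulates on both $0$ and $d$. Since $\io$ is increasing, we
have $\io(s)<G(s)$ for $s$ near $0$ and $\io(s)>G(s)$ for $s$ near $d$. From now
on put
\[
s^+=\inf\{s\in\La:\io(s)>G(s)\},\qquad s^-=\sup\{s\in\La:s<s^+\},
\]
and put $\om=G(s^+)$. Then $0<s^-\le s^+<d$, and
\begin{equation}\label{below}
\io(s)\le G(s)\quad\text{for all $s\in\La$ with $s<s^+$.}
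\end{equation}
The set $\La$ accumulates on $s^-$ from the left and on $s^+$ from the right. So
either $s^-=s^+$ and this point lies in no closed gap, or $(s^-,s^+)$ is a gap.
The numbers $s^\pm$ are not integers, by \eqref{below} in the first case and by
Lemma~\ref{valence} in the second. Put
\[
\io^-=\sup\{\io(s):s<s^-\},\qquad \io^+=\inf\{\io(s):s>s^+\}.
\]
Neither bound is attained. Passing to limits and using Lemma~\ref{valence}, we
obtain
\begin{equation}\label{cross}
\io^-\le G(s^-)\le G(s^+)=\om\le\io^+ .
\end{equation}

Call a good angle $\al$ \emph{regular} if each pullback of $b(\al)$ under $f$ or
$f^2$ which meets $K$ is a stem, with a foot that is neither exceptional nor
equal to $\om$. All but countably many accessible angles are regular. This
follows from Lemma~\ref{generic}, because pullbacks of distinct points under the
same map are disjoint and so have distinct feet.

\begin{theorem}\label{chain}
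There is a regular angle $\al_0>\om$ such that the point $b_0=b(\al_0)$ has the
following properties.
\begin{enumerate}
\item Let $F^1$ be a pullback of $b_0$ and let $F^2$ be a pullback of $F^1$,
both meeting $K$. If their feet satisfy $\al_1,\al_2\le\al_0$, then
$\al_2<\al_1<\om$.
\item For every large $n$ there is a continuum $A$ such that:
\begin{enumerate}
\item $A\cap f(A)\ne\0$ and $b_0\notin A\cup f(A)$;
\item $A$ meets $S_n(\om)$ or contains $\Pi(\om)$;
\item $f^k(A)\subset K\cup S_{n+k}(\om)$ for all $k\ge0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We first restate (1) for an arbitrary regular $\al_0$. We have $F^1=F_{s_1}$,
where $s_1\in\La$, $G(s_1)=\al_0$ and $\io(s_1)=\al_1$. The pullback of the stem
$F^1\cap K$ through a point of $F^2\cap K$ is contained in $F^2$. As $\al_1$ is
not exceptional, this gives $s_2\in\La$ with $G(s_2)=\al_1$ and
$\io(s_2)=\al_2$. Since $b_0$ is not fixed, $F^1\cap F^2=\0$, and so
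$\al_1\ne\al_2$. By \eqref{below}, to prove (1) it suffices to show that
\begin{equation}\label{goal}
\al_1,\al_2\le\al_0\quad\text{implies}\quad \al_1<\om\ \text{ and }\ s_2<s^+ .
\end{equation}

\smallskip
\noindent\textbf{Case 1.} \emph{We have $s^-=s^+$.}
\smallskip

By \eqref{cross}, Lemma~\ref{channel}(2) applies with $s^*=s^+$. We use its
notation, and choose the crosscuts $C_n=C_n(\om)$ with regular end angles. Fix a
large $l$, and let $(\al_0',\al_0)$ be the base of $C_l$. Then $G$ maps
$(s_l',s_l'')$ onto $(\al_0',\al_0)$, and
\[
\io(s_l')<\al_0'<\om<\al_0<\io(s_l'').
\]
If $\al_1,\al_2\le\al_0$, then $s_1,s_2<s_l''$. From $G(s_1)=\al_0$ we get
$s_1\le s_l'$, and hence $\al_1<\al_0'$. Now $G(s_2)=\al_1$ gives $s_2\le s_l'$.
This proves \eqref{goal}.

Put $E=f^{-1}(b_0)\cup f^{-2}(b_0)$. Each of the finitely many components of $E$
is a non-separating continuum in $U$ or a stem with foot other than $\om$. By
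(T1), $K\cup E$ is non-separating. By Lemma~\ref{stem}(1), for large $n$ the set
$\ol{C_n}\cup S_n$ misses $E\cup\{b_0\}$. Then $\Phi_n\cup\hS_n$ misses $E$.
Applying (T1) to $K\cup\Phi_n$ and $K\cup E$, we see that $W_n\sm E$ is
connected.

Choose $w\in S_n\cap W_n$, and join it by an arc $A'\subset W_n\sm E$ to its
preimage in $\hS_n$. The continuum $A=f(A')$ contains $w$ and $f(w)$, and it
lies in $K\cup S_n$. Claims (a) and (b) follow, and (c) follows from
Lemma~\ref{channel}(2).

\smallskip
\noindent\textbf{Case 2.} \emph{The arc $(s^-,s^+)$ is a gap.}
\smallskip

We use the notation $J$, $\Delta$, $\Sigma$ of Lemma~\ref{valence}. Lift
$C_k(G(s^-))$ at $s^-$, and let $t_k'<s^-$ be the left end of the lift. Lift
$C_k(\om)$ at $s^+$, and let $t_k''>s^+$ be the right end. Consider the arc
which runs from $t_k'$ along the first lift to $\hR_{s^-}$, then along
$\hR_{s^-}$ to $\infty$, back along $\hR_{s^+}$, and along the second lift to
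$t_k''$. By Lemma~\ref{gaps}, for large $k$ this arc forms a fence $\Psi_k$ with
$F_{t_k'}$ and $F_{t_k''}$. By \eqref{cross} the inside of $\Psi_k$ contains a
neighborhood of $\om$. A point of $\hU$ which is inside $\Psi_k$ for all large
$k$ lies in $\Sigma$. Also,
\begin{equation}\label{image}
f(\Psi_k\sm\{\infty\})\subset\Delta\cup\ol{C_k(G(s^-))}\cup\ol{C_k(\om)} .
\end{equation}

Let us show that $\om<\io^+$. Suppose that $\om=\io^+$, and fix $n$. For large
$k$ the foot $\io(t_k'')$ lies in the base of $C_n(\om)$. So the second half of
$\Psi_k$, from $\infty$ to $F_{t_k''}$ inclusive, meets $C_n(\om)$. The finite
points of this half map into $R_\om\cup\ol{C_k(\om)}$. Letting $k\to\infty$, we
see that $f(\ol{C_n(\om)})$ meets $\ol{R_\om}$. By (P1), $\Pi(\om)$ is
invariant, so it equals $X$. This contradicts Lemma~\ref{valence}(3).

Choose a regular $\al_0\in(\om,\io^+)$. If $\al_1,\al_2\le\al_0$, then
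$s_1,s_2<s^-$ and $\al_1<\io^-\le\om$. This proves \eqref{goal}.

It remains to construct $A$. The values of $\io$ lie outside
$[\io^-,\io^+]\supset J$. So there are good angles $\al<G(s^-)$ and
$\al'\in(\om,\al_0)$ such that $[\al,\al']$ contains no foot of a pullback of
$b_0$. The set $Z=\ol\Delta\cap K$ is a continuum containing $\Pi(\om)$. By
Lemma~\ref{valence}(3) it misses $b(\ga)$ for all good $\ga\notin J$. By
Lemma~\ref{stem}(2), $Z$ therefore misses $E'=f^{-1}(\{b(\al),b(\al')\})$. By
(T1) the set $K\cup E'$ is non-separating. Hence there is a curve
$\eta\subset U$ which comes from infinity, ends with a tail of $R_\om$, and has
closure disjoint from $E'$.

Choose disjoint disks $B$ and $B'$ centered at $b(\al)$ and $b(\al')$ which
satisfy Lemma~\ref{valence} and miss $f(\ol\eta)$. Let $A$ be the component of
$K\sm(B\cup B')$ containing $Z$. Claims (b) and (c) are clear. By
Lemma~\ref{stem}(2), $A$ misses $b_0$ and $f^{-1}(b_0)$. So (a) is a consequence
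of the next claim.

\smallskip
\noindent\textbf{Claim.} \emph{The set $f(\Pi(\om))$ meets $A$.}
\smallskip

We work in $\Sph$, with $f(\infty)=\infty$. Since $\ol\Delta\cap K\subset A$,
the set $A^+=A\cup\Delta\cup\{\infty\}$ is a component of the compact set
\[
H=(K\sm(B\cup B'))\cup\Delta\cup\{\infty\}.
\]
Let $O$ be the union of $\Sigma$ and those pullbacks $B_t$, $B'_t$ of the two
disks for which $t\in(s^-,s^+)$. It is open and connected. By
Lemma~\ref{valence}, $O\cap\hU=\Sigma$, and $O$ misses the remaining pullbacks
of the disks. Hence $f(\bd O)\subset H$. By the same lemma, $O$ misses the
connected set $K\cup\hR_0\cup\{\infty\}$. Let $M$ be the component of
$\Sph\sm O$ containing this set. By (T3), $\bd M$ is a connected subset of
$\bd O$, and it contains $\infty$. Therefore
\begin{equation}\label{neck}
f(\bd M)\subset A^+ .
\end{equation}

Suppose that $f(\Pi(\om))$ misses $A$. Then it misses $A^+$, and so does the
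image of some tail of $\eta$. Let $\eta'$ be the largest open tail of $\eta$
whose image misses $A^+$. We show that $\eta'\subset\hK$. Let
$z\in\eta'\cap\hU$, and let $\Gamma$ be the closure of the tail which starts at
$z$. The compact set $f(\Gamma)$ misses $A^+$. By \eqref{image}, $\Gamma$ misses
$\Psi_k$ for all large $k$. The tail converges to the angle $\om$, so $z$ is
inside these fences, and hence $z\in\Sigma$. On the other hand, $\Gamma$ meets
$K\subset M$, and by \eqref{neck} it misses $\bd M$. Hence $z\in M$. This is
impossible, because $M\cap\Sigma=\0$.

Thus $\eta'\subset\hK$. In particular $\eta'\ne\eta$, so $\eta'$ has an initial
point $p\in\hK$, and $f(p)\in A^+\cap K=A$. The continuum $f(\ol{\eta'})$ lies
in $K\sm(B\cup B')$ and meets $A$, so it lies in $A$. But it contains
$f(\Pi(\om))$. This contradiction proves the Claim and the theorem.
\end{proof}

\section{First hits and fixed points}\label{final}

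Let $\al_0$ and $b_0$ be as in Theorem~\ref{chain}. Let $\mathcal F$ be the
finite family of stems which consists of $\{b_0\}$ and those pullbacks of $b_0$
under $f$ and $f^2$ which meet $K$. Their feet differ from $0$ and $\om$. Fix a
large $n$ with two properties. First, the closures of $\vp^{-1}(S_n(0))$ and
$\vp^{-1}(S_n(\om))$ miss each other and all sets $F^*$ with $F\in\mathcal F$.
Second, $\ol{S_n(0)}$ and $\ol{S_n(\om)}$ miss those pullbacks of $b_0$ under
$f$ and $f^2$ which are disjoint from $K$. For this $n$ take $\rho$ from
Corollary~\ref{curve} and $A$ from Theorem~\ref{chain}. Each set
\[
A^k=A\cup f(A)\cup\dots\cup f^k(A)
\]
is a continuum in $K\cup S_n(\om)$, and so it misses the curve $\rho$.

\begin{lemma}\label{link}
Let $F,F'\in\mathcal F$ be disjoint, with feet $\be,\be'$, and suppose that
$\be$ lies between $\om$ and $\be'$. If $V$ and $V'$ are sufficiently small
connected open neighborhoods of $F$ and $F'$, then the following statements
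cannot both hold.
\begin{enumerate}
\item Some set $\rho([0,t])$ meets $V$ and misses $V'$.
\item Some set $A^k$ meets $V'$ and misses $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A\cap F=\0$, since otherwise (2) fails. Attach short tails
of $R_\be$ and $R_{\be'}$ to $F$ and $F'$. In $\ol{\idisk}$ these two sets and
the two closed shadows give four disjoint continua, each meeting the unit circle
in a point or an arc. Join them to infinity by four disjoint arcs outside the
closed unit disk, each arc missing the other three continua. Near infinity the
arcs have the same circular order as the angles $\be,\be',0,\om$.

Return to the plane of $f$. Let $\ell$ be the union of $F$, its tail and its
arc, and define $\ell'$ likewise. Continue the arc of $S_n(0)$ within this
shadow to $\rho(0)$, and call the result $\ell_0$. Continue the arc of
$S_n(\om)$ within this shadow to a point of $A$, or else along a tail of
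$R_\om$, adding $\Pi(\om)\subset A$. Call the result $\ell_\om$. The closed sets
$\ell_0\cup\ell$ and $\ell_\om\cup\ell'$ are disjoint. So if $V$ and $V'$ are
small, then $\ell_0\cup\ell\cup V$ and $\ell_\om\cup\ell'\cup V'$ are disjoint.

Suppose that (1) and (2) hold. Recall that $\rho$ runs in $S_n(0)$ and that
$A^k\subset K\cup S_n(\om)$. Hence the sets
\[
\ell_0\cup\rho([0,t])\cup V\cup\ell\qquad\text{and}\qquad
\ell_\om\cup A^k\cup V'\cup\ell'
\]
are disjoint. The first is arcwise connected, and it goes to infinity along the
arcs of $0$ and $\be$. So it separates the far ends of the arcs of $\om$ and
$\be'$. But the second set is connected and contains both of these arcs, a
contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $f:\C\to\C$ be an oriented map, for instance a branched covering map of any
degree. If $Y$ is a continuum with $f(Y)\subset T(Y)$, then $f$ has a fixed
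point in $T(Y)$.
\end{theorem}

\begin{proof}
Otherwise the Main Assumption holds, and we have the objects constructed above.
The set $\bigcap_{j}\ol{\bigcup_{k\ge j}f^k(A)}$ is an invariant continuum. It
lies in $K$ by Theorem~\ref{chain}(2c). By (A1) it contains $b_0$.

Let $B$ be a small open disk centered at $b_0$ which misses $A\cup f(A)$. Let
$N$ be the least number such that $f^N(A)$ meets $B$; then $N\ge2$. Choose
$x\in f^{N-2}(A)$ with $f^2(x)\in B$. Let $B^1$ be the pullback of $B$
containing $f(x)$, and let $B^2$ be the pullback of $B^1$ containing $x$. By the
choice of $N$,
\begin{equation}\label{hitA}
\begin{gathered}
A^{N-1}\text{ meets $B^1$ and $B^2$, and misses }B,\\
A^{N-2}\text{ meets $B^2$ and misses }B^1 .
\end{gathered}
\end{equation}
By Lemma~\ref{basic}(3), $B^1$ is a small neighborhood of a pullback $F^1$ of
$b_0$, and $B^2$ is a small neighborhood of a pullback $F^2$ of $F^1$. There are
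only finitely many such pullbacks. So we may take $B$ so small from the start
that $\rho([0,2])$ misses $B\cup B^1\cup B^2$ and that these neighborhoods are
small enough for Lemma~\ref{link}. Since $B^1$ and $B^2$ meet $K\cup S_n(\om)$,
we may likewise assume that $F^1,F^2\in\mathcal F$. Let $\al_1,\al_2$ be their
feet.

Let $V$ be $B$ or $B^1$. It contains a point of $X$, so $\rho$ enters it. Choose
$t$ such that $\rho(t)\in V$ while $\rho([0,t-1])$ misses $V$. By
Corollary~\ref{curve}, $\rho([2,t])$ misses $f^{-1}(V)$ and $f^{-2}(V)$. Hence
\begin{equation}\label{hitrho}
\begin{gathered}
\text{some }\rho([0,t])\text{ meets $B$ and misses }B^1\cup B^2,\\
\text{some }\rho([0,t'])\text{ meets $B^1$ and misses }B^2 .
\end{gathered}
\end{equation}

Suppose that $\al_j>\al_0$ for $j=1$ or $j=2$. Then $b_0\notin F^j$, and $\al_0$
lies between $\om$ and $\al_j$. The first lines of \eqref{hitA} and
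\eqref{hitrho} contradict Lemma~\ref{link} for $\{b_0\}$ and $F^j$. Hence
$\al_1,\al_2\le\al_0$, and Theorem~\ref{chain}(1) gives $\al_2<\al_1<\om$. Now
the second lines of \eqref{hitA} and \eqref{hitrho} contradict Lemma~\ref{link}
for the disjoint stems $F^1$ and $F^2$.
\end{proof}

\begin{corollary}\label{local}
Let $K\subset\C$ be a non-separating continuum, and let $f$ be a light open map
of an open neighborhood of $K$ into $\C$. If $f(K)\subset K$, then $f$ has a
fixed point in $K$.
\end{corollary}

\begin{proof}
By Stoilow's theorem \cite{whyb42}, on a Jordan domain containing $K$ we have
$f=\phi\circ e$, where $e$ is an embedding into $\C$ and $\phi$ is holomorphic.
By \cite{ric16}, a function holomorphic on the closure of a Jordan domain equals
$p\circ\chi$ on that domain, where $p$ is a polynomial and $\chi$ is injective
and holomorphic. Apply this to $\phi$ on a small Jordan domain containing
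$e(K)$. By the Schoenflies theorem, $\chi\circ e$ extends from a closed Jordan
neighborhood of $K$ to a homeomorphism $H$ of the plane. Then $p\circ H$ is a
branched covering map which agrees with $f$ on $K$, and Theorem~\ref{main}
applies.
\end{proof}

We end with two remarks. First, Corollary~\ref{local} covers antiholomorphic
maps. Being local, it also covers branched self-coverings of an arbitrary
surface, for invariant continua which are non-separating subsets of an open
disk.

Second, our argument does not settle the plane fixed point problem for arbitrary
maps. It relies on the fact that, with countably many exceptions, the preimages
in $K$ of an accessible point lie on stems and so have a place in the circular
order of angles. A map which folds the plane need not have this property. What
does follow is that a fixed point free self-map of a non-separating plane
continuum, if there is one, extends neither to an oriented map of the plane nor
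to a light open map of a neighborhood of the continuum.

\end{document}
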